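\documentclass[amsmath,amssymb,preprint,aps]{revtex4}
\begin{document}
\title{The attainable light neutrino spectra of the seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The light neutrino spectra that the tree-level type-I seesaw can produce are determined exactly, for any number of right-handed neutrinos and with no hierarchy assumed. Necessary and sufficient inequalities are obtained both for fixed $X_i=m_{Di}^2/M_i$ and for fixed Dirac and Majorana mass eigenvalues. The hierarchical formulae for the masses, the mixing matrix and the Jarlskog invariant receive error bounds with optimal constants.
\end{abstract}
\maketitle

\section{Introduction}
Morozumi \cite{Morozumi} expressed the cubic equation for the light masses of the seesaw through three mass parameters $X_i$ and the directions of the Yukawa vectors. He solved it at leading order for $X_1\ll X_2\ll X_3$. This is the regime of sequential dominance \cite{King}, for which two further orders of the mixing angles have since been worked out \cite{ABK}. The cubic can also be solved in radicals \cite{ACG}.

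These formulae do not say which spectra can occur when the mass parameters are fixed and the unknown angles and phases are free. Necessary conditions are known, for fixed $X_i$ \cite{FHY,EGN} and for fixed Dirac and Majorana masses \cite{CIJ,bounds}. To my knowledge there is no complete answer beyond two right-handed neutrinos.

Sections II and III answer both versions of the question. Sections IV and V return to the hierarchical formulae of \cite{Morozumi} and bound their errors to all orders.

\section{Mass eigenvalues for given $X_i$}
Let $m_D$ be a complex $3\times N$ matrix and $M$ a positive diagonal matrix. As in \cite{Fujihara,Morozumi}, we write the $i$-th column of $m_D$ as $m_{Di}u_i$ with $|u_i|=1$, and we put $X_i=m_{Di}^2/M_i$. The $X_i$ are also the washout parameters of leptogenesis. Up to an overall sign, the light mass matrix is
\begin{equation}
m=BB^T=\sum_{i=1}^N X_i\,u_iu_i^T=V\,{\rm diag}(n_1,n_2,n_3)\,V^T,
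\qquad B=m_DM^{-1/2},
\label{m}
\end{equation}
with $V$ unitary. We always label the light masses by size, $0\le n_1\le n_2\le n_3$, so both mass orderings are covered. In this section $0\le X_1\le\dots\le X_N$ and $N\ge3$. The model with two right-handed neutrinos is the case $N=3$, $X_1=0$.

Let $s_k$ denote ordered singular values and $\|\cdot\|_1$ their sum. Mirsky's inequality \cite{Mirsky} states that
\begin{equation}
\sum_k|s_k(m)-s_k(m')|\le\|m-m'\|_1 .
\end{equation}
First take for $m'$ the last two terms of the sum in Eq.~(\ref{m}), which have rank at most two. Then take the last term alone, which has singular values $(0,0,X_N)$. Since $\|u_iu_i^T\|_1=1$, we find
\begin{align}
n_1&\le X_1+\dots+X_{N-2},\label{X1}\\
n_1+n_2+|n_3-X_N|&\le X_1+\dots+X_{N-1}.\label{X2}
\end{align}
There is no further restriction.

\medskip\noindent{\bf Theorem 1.} {\it For given $X_i$ and any given $V$, the spectrum $(n_1,n_2,n_3)$ occurs for some unit vectors $u_i$ if and only if Eqs.~(\ref{X1}) and (\ref{X2}) hold.}
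\medskip

To prove sufficiency we construct $B$. Put $2r=\sum_iX_i-\sum_kn_k$, which is nonnegative by Eq.~(\ref{X2}), and consider the decreasing $N$-vector
\begin{equation}
Y=(n_3+r,\;n_2+r,\;n_1,\;0,\dots,0).
\end{equation}
It has the same sum as $X$. Equation (\ref{X2}) gives $X_N\le Y_1$, and Eq.~(\ref{X1}) gives $X_N+X_{N-1}\le Y_1+Y_2$. The first three entries of $Y$ exhaust the sum, so $Y$ majorizes $X$. By Horn's theorem \cite{Horn}, there is then a real orthogonal $O$ such that $O^T{\rm diag}(Y)\,O$ has diagonal entries $X_i$.

If $n_3>0$, define $y$ by $\sinh^2y=r/(n_2+n_3)$. Let $B_0$ be the $3\times N$ matrix with columns
\begin{equation}
\begin{pmatrix}0\\ i\sqrt{n_2}\sinh y\\ \sqrt{n_3}\cosh y\end{pmatrix},\quad
\begin{pmatrix}0\\ \sqrt{n_2}\cosh y\\ -i\sqrt{n_3}\sinh y\end{pmatrix},\quad
\begin{pmatrix}\sqrt{n_1}\\0\\0\end{pmatrix},\quad 0,\dots,0 .
\end{equation}
This is a Casas--Ibarra rotation \cite{CI} by one imaginary angle. If $n_3=0$, take instead $(0,0,\sqrt r)^T$ and $(0,0,i\sqrt r)^T$ as the first two columns. In both cases
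\begin{equation}
B_0B_0^T={\rm diag}(n_1,n_2,n_3),\qquad {\rm Re}\,(B_0^\dagger B_0)={\rm diag}(Y).
\end{equation}
Hence $B=VB_0O$ gives the required mass matrix, and its columns have squared lengths $X_i$. This proves Theorem 1.

As a check, two right-handed neutrinos give $n_1=0$, $n_2+n_3\le X_2+X_3$ and $X_3-X_2\le n_3-n_2$. These are Eqs.~(17) and (18) of Engelhard, Grossman and Nir \cite{EGN}.

For $N=3$, the conditions of \cite{FHY,EGN} on $X$ and $n$ alone are
\begin{equation}
n_1\le X_1,\qquad e_k(n)\le e_k(X)\quad(k=1,2,3),\qquad
e_1(X)^2-4e_2(X)\le e_1(n)^2-4e_2(n),
\end{equation}
where $e_k$ are the elementary symmetric polynomials. They are not sufficient: $n=(0,1,1)$ and $X=(1,1,3)$ satisfy all of them and violate Eq.~(\ref{X2}). For the same inverted spectrum, Eq.~(39) of \cite{EGN} gives $X_1+X_2\ge2/3$, whereas the true minimum is $n_1+n_2=1$.

\section{Mass eigenvalues for given Dirac and Majorana masses}
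We now fix the singular values $d_1\le d_2\le d_3$ of $m_D$ and the heavy masses, relabelled so that $M_1\le\dots\le M_N$. For $N=3$ the light masses are the singular values of $d\,WM^{-1}W^Td$, where $d={\rm diag}(d_k)$ and $W$ is an arbitrary unitary matrix \cite{CIJ}. If $W^T$ could be chosen independently of $W$, this would be the solved problem of the singular values of a product. We show that tying the two matrices together loses no spectrum, in any dimension.

Below, a real $N$-vector is ordered increasingly and is identified with a diagonal matrix.

\medskip\noindent{\bf Theorem 2.} {\it For $\delta,\sigma,\mu\in\mathbb R^N$ the following statements are equivalent.

(a) $e^\delta We^\sigma W^Te^\delta$ has singular values $e^\mu$ for some unitary $W$.

(b) $e^\delta We^\sigma W'e^\delta$ has singular values $e^\mu$ for some unitary $W,W'$.

(c) There are Hermitian $H,H',R$ with spectra $\delta,\delta,\sigma$ whose sum has spectrum $\mu$.

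(d) Statement (c) holds with $H'=H^*$, the complex conjugate of $H$, and with $R$ real.}
\medskip

Clearly (a) implies (b). The equivalence of (b) and (c) is Klyachko's theorem \cite{Kly2}: invertible matrices with singular values $e^{\lambda^{(j)}}$ and product $1$ exist if and only if Hermitian matrices with spectra $\lambda^{(j)}$ and sum $0$ exist.

To pass from (c) to (d) we use the theorem of O'Shea and Sjamaar \cite{OS}. Both the formulation and this way of applying it follow Paradan \cite{Paradan}. Let $G\subset\tilde G$ be compact connected groups stable under an involution $\tau$. Let $\pi$ be the projection between their Lie algebras, orthogonal for a scalar product invariant under $\tilde G$ and $\tau$. Let $\gamma$ and $\tilde\gamma$ be $\tau$-odd elements of the respective algebras. The theorem says that if $\gamma\in\pi(\tilde G\cdot\tilde\gamma)$, then $\gamma\in\pi(\tilde G^\tau\cdot\tilde\gamma)$, where $\tilde G^\tau$ is the fixed subgroup. We take $\tilde G=U(N)^3$, the diagonal subgroup $G$, and
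\begin{equation}
\tau(g_1,g_2,g_3)=(g_2^*,g_1^*,g_3^*),\qquad
\tilde\gamma=i(\delta,\delta,\sigma),\qquad \gamma=i\mu/3 .
\end{equation}
Then $\pi$ is the average of the three components, and $\tilde G^\tau$ consists of the triples $(g,g^*,o)$ with $o$ real. The hypothesis is (c) and the conclusion is (d).

The new step is from (d) to (a). Klyachko's theorem has real and twisted forms \cite{AMW,EL}, in which an involution acts on each factor separately. Here the symmetry is transposition, which reverses the order of the factors. Like those papers we deform the sum into the product, but we do it by a direct continuity argument.

Call $(\delta,\sigma,\mu)$ {\it generic} if the $\mu_k$ are distinct and
\begin{equation}
\sum_{k\in K}\mu_k-2\sum_{i\in I}\delta_i-\sum_{j\in I'}\sigma_j\ne0
\quad\hbox{whenever}\quad 0<|I|=|I'|=|K|<N .
\label{gen}
\end{equation}
Assume first that (d) holds for a generic triple. Define
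\begin{equation}
D=e^{t\delta},\qquad S=We^{t\sigma}W^T,\qquad T=DSD,\qquad
L(t,W)=\frac1{2t}\log(TT^\dagger).
\end{equation}
Since $TT^\dagger=1$ at $t=0$, the matrix $L$ is smooth on $\mathbb R\times U(N)$. Expanding to first order in $t$ gives
\begin{equation}
L(0,W)=W(H+H^*+\sigma)W^\dagger,\qquad H=W^\dagger\delta W .
\end{equation}
Let $f(t,W)$ be the ordered spectrum of $L$. It is continuous, it is smooth where its entries are distinct, and it lies in the hyperplane $E$ given by $\sum f_k=2\sum\delta_k+\sum\sigma_k$.

Let ${\cal T}$ be the set of $t\in[0,1]$ for which $f(t,W)=\mu$ has a solution. It contains $0$, as one sees by diagonalizing $R$ in (d) with a real orthogonal matrix. It is closed because $U(N)$ is compact. By the implicit function theorem it is also open in $[0,1]$, provided that $W\mapsto f(t,W)\in E$ has a surjective differential at every solution.

Suppose that surjectivity fails at some solution. Then there are real numbers $\xi_k$, not all equal, with $\sum_k\xi_k\dot f_k=0$ for every variation of $W$. Let $K$ be the set of indices at which $\xi_k$ is largest, so that $0<|K|<N$. We treat $t>0$ and $t=0$ separately.

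For $t>0$, write $T=Ze^{t\mu}Z^T$ with $Z=(z_1,\dots,z_N)$ unitary, and put $\Xi=\sum_k\xi_kz_kz_k^\dagger$. The variation $\dot W=\kappa W$, with $\kappa$ anti-Hermitian, gives $\dot T=\Gamma T+T\Gamma^T$ with $\Gamma=D\kappa D^{-1}$. The $k$-th singular value changes by ${\rm Re}\,(z_k^\dagger\dot Tz_k^*)=2e^{t\mu_k}{\rm Re}\,(z_k^\dagger\Gamma z_k)$. Hence
\begin{equation}
\sum_k\xi_k\dot f_k=\frac2t\,{\rm Re\,Tr}\,(D^{-1}\Xi D\,\kappa).
\end{equation}
This vanishes for all $\kappa$ only if $D^{-1}\Xi D$ is Hermitian. Then $\Xi$ commutes with $D^2$, and so with the positive matrix $D$. Therefore $D'=Z^\dagger DZ$ is block diagonal with respect to $K$ and its complement. The same is true of
\begin{equation}
Z^\dagger SZ^*=D'^{-1}e^{t\mu}(D'^{-1})^T .
\label{block}
\end{equation}
The $K$-block of $D'$ has eigenvalues $e^{t\delta_i}$, $i\in I$, and that of $Z^\dagger SZ^*$ has singular values $e^{t\sigma_j}$, $j\in I'$, for some sets $I,I'$ of size $|K|$. The modulus of the determinant of the $K$-block of Eq.~(\ref{block}) now contradicts Eq.~(\ref{gen}).

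For $t=0$, the matrix $H+H^*+\sigma$ is real and symmetric. Build $\Xi$ in the same way from its real eigenvectors. The variation $\dot H=[\kappa,H]$ gives
\begin{equation}
\sum_k\xi_k\dot f_k=2\,{\rm Tr}\,(\kappa[H,\Xi]),
\end{equation}
so $[H,\Xi]=0$. As $\Xi$ is real, it also commutes with $H^*$, and hence with $\sigma$. The real projector $P=\sum_{k\in K}z_kz_k^T$ is a spectral projector of $\Xi$, so it commutes with $H$ and $\sigma$. Thus $\sum_{k\in K}\mu_k=2\,{\rm Tr}\,PH+{\rm Tr}\,P\sigma$ again contradicts Eq.~(\ref{gen}).

It follows that ${\cal T}=[0,1]$, and $t=1$ is statement (a).

It remains to remove the genericity assumption. Regard $\delta,\sigma,\mu$ as the spectra of $H$, $R$ and $H+H^*+R$, with $H$ Hermitian and $R$ real symmetric. Multiply all the left-hand sides of Eq.~(\ref{gen}) and all $(\mu_k-\mu_l)^2$, $k<l$. The product is symmetric in each of the three spectra, so it is a polynomial in the real coordinates of $(H,R)$.

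This polynomial is not identically zero. Take $R={\rm diag}(2,4,\dots,2^N)$ and let every entry of $H$ be $\eta/N$, with $\eta>0$ small. Then $\delta=(0,\dots,0,\eta)$ and $\mu_k=2^k+2\eta/N+O(\eta^2)$. The factors with $I'\ne K$ have nonzero limits as $\eta\to0$. Those with $I'=K$ equal $2\eta(|K|/N-c)+O(\eta^2)$ with $c=0$ or $1$, and are also nonzero.

Any pair $(H,R)$ is therefore a limit of pairs with generic spectra. Each of these supplies a matrix $W$ for (a), and a convergent subsequence of the $W$'s gives (a) for the limit. This proves Theorem 2. The same compactness argument extends the equivalence of (a) and (b) to the case where $e^\delta$ is replaced by a nonnegative diagonal matrix with some zero entries.

\medskip
We now make the answer explicit. Statement (c) is equivalent to the trace condition together with the Horn inequalities, which are indexed by the nonzero Schubert intersection numbers of the Grassmannians of $\mathbb C^N$ \cite{Kly1}. For $N=3$ both Grassmannians are projective planes, and the list reduces to Weyl's inequalities,
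\begin{equation}
\mu_{i+j+k-2}\ge\delta_i+\delta_j+\sigma_k\quad(i+j+k\le5),\qquad
\mu_{i+j+k-6}\le\delta_i+\delta_j+\sigma_k\quad(i+j+k\ge7).
\end{equation}
Those with $i\ne j$ are redundant. Indeed, subtracting the upper bounds with $(i,j,k)=(3,3,3)$, $(3,3,1)$ and $(2,2,3)$ from the trace gives
\begin{align}
2\mu_2&\ge\mu_1+\mu_2\ge2(\delta_1+\delta_2)+\sigma_1+\sigma_2,\nonumber\\
2\mu_3&\ge\mu_2+\mu_3\ge2(\delta_1+\delta_2)+\sigma_2+\sigma_3,\\
2\mu_3&\ge\mu_2+\mu_3\ge2(\delta_1+\delta_3)+\sigma_1+\sigma_2.\nonumber
\end{align}
These imply the three lower bounds with $i<j$. The three upper bounds with $i<j$ follow on reversing the signs of all the matrices. We substitute $\delta_k=\log d_k$, $\sigma_k=-\log M_{4-k}$ and $\mu_k=\log n_k$ in the remaining eight inequalities.

\medskip\noindent{\bf Theorem 3.} {\it For three right-handed neutrinos and $d_1>0$, the spectrum $(n_1,n_2,n_3)$ occurs if and only if}
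\begin{equation}
\begin{gathered}
n_1n_2n_3\,M_1M_2M_3=(d_1d_2d_3)^2,\\
d_1^2\le n_1M_3,\ n_2M_2,\ n_3M_1\le d_3^2,\\
n_1M_1\le d_2^2\le n_3M_3 .
\end{gathered}
\label{main}
\end{equation}

The necessity of Eq.~(\ref{main}) is a case of standard singular value bounds; the new content is that it is sufficient. Every mixing matrix can accompany an allowed spectrum, because a unitary rotation of $m_D$ from the left changes none of the masses. For example, three degenerate light neutrinos of mass $n$ are possible exactly when the first line holds and $d_1^2\le nM_1\le d_2^2\le nM_3\le d_3^2$.

For two right-handed neutrinos one has $n_1=d_1=0$, and Theorem 2 gives
\begin{equation}
n_2n_3M_1M_2=(d_2d_3)^2,\qquad n_3M_1\le d_3^2,\qquad n_2M_2\le d_3^2 .
\end{equation}
As a check, $n_2=n_3$ is then possible exactly when $M_2/M_1\le d_3^2/d_2^2$. This agrees with Eq.~(35) of \cite{CIJ}.

For $N>3$ and $d_1>0$, the light masses are the singular values of $d\,S_3\,d$, where $S_3$ is the upper left $3\times3$ block of $WM^{-1}W^T$. Suppose $n_1>0$, and write the singular values of $S_3$ as $1/M'_k$ with $M'_1\le M'_2\le M'_3$. For a $3\times3$ block of a general matrix with singular values $1/M_i$, Thompson's theorem \cite{Thompson} says that the possible values are exactly
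\begin{equation}
M_k\le M'_k\le M_{k+2N-6},\qquad M_j\equiv\infty\ \hbox{ for }j>N .
\label{inter}
\end{equation}
Theorem 2, with a rank three projector in place of $e^\delta$, shows that the same holds for $S_3$. Every symmetric matrix with these singular values occurs, since the first three rows of $W$ can be rotated among themselves.

The spectrum is thus attainable if and only if Eq.~(\ref{main}) holds with $M_k$ replaced by some $M'_k$ obeying Eq.~(\ref{inter}). The inequalities on $M'_k$ read $\ell_k\le M'_k\le h_k$, where
\begin{equation}
\begin{aligned}
\ell_1&=\max\{M_1,\,d_1^2/n_3\},&
h_1&=\min\{M_{2N-5},\,d_3^2/n_3,\,d_2^2/n_1\},\\
\ell_2&=\max\{M_2,\,d_1^2/n_2\},&
h_2&=\min\{M_{2N-4},\,d_3^2/n_2\},\\
\ell_3&=\max\{M_3,\,d_1^2/n_1,\,d_2^2/n_3\},\quad&
h_3&=\min\{M_{2N-3},\,d_3^2/n_1\}.
\end{aligned}
\end{equation}
Both sequences are nondecreasing. So $M'_k=\ell_k^{1-\lambda}h_k^\lambda$ is correctly ordered for $0\le\lambda\le1$, and its product takes every value between $\ell_1\ell_2\ell_3$ and $h_1h_2h_3$. The necessary and sufficient conditions for any $N\ge3$ are therefore
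\begin{equation}
\ell_k\le h_k\quad(k=1,2,3),\qquad
\ell_1\ell_2\ell_3\le\frac{(d_1d_2d_3)^2}{n_1n_2n_3}\le h_1h_2h_3 .
\label{anyN}
\end{equation}
The attainable spectra with $n_1=0$ are the limits of these. This is because $U(N)$ is compact and the real analytic function $\det S_3$ is nonzero on a dense subset of it.

\medskip
Theorem 3 also has a form that needs no expansion in $m_D/M$. In this paragraph $n$ and $M$ are the diagonal matrices of exact light and heavy masses of the $6\times6$ mass matrix. Let $(C,\Theta)$ be the three active rows of the unitary matrix that diagonalizes it. Write the singular values of $C$ as $\cos\phi_k$, with active--sterile angles $0<\phi_1\le\phi_2\le\phi_3<\pi/2$. The vanishing of the active--active block, $CnC^T+\Theta M\Theta^T=0$, reads
\begin{equation}
n=FMF^T,\qquad F=iC^{-1}\Theta,\qquad FF^\dagger=(C^\dagger C)^{-1}-1 .
\end{equation}
Thus $F$ has singular values $\tan\phi_k$. Conversely, any such $F$ gives orthonormal rows with a vanishing active--active block, through $C=(1+FF^\dagger)^{-1/2}$ and $\Theta=-iCF$. By Theorem 3, the exact masses and angles are compatible if and only if
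\begin{equation}
\prod_k\tan^2\phi_k=\prod_k\frac{n_k}{M_k},\qquad
\tan^2\phi_1\le\frac{n_k}{M_k}\le\tan^2\phi_3\ \ (k=1,2,3),\qquad
\frac{n_1}{M_3}\le\tan^2\phi_2\le\frac{n_3}{M_1}.
\label{exact}
\end{equation}
In particular, no cancellation can lift more than one $\tan^2\phi_k$ above $n_3/M_1$. This is a quantitative form of the rank one condition found for massless light neutrinos in \cite{KS}.

\section{Hierarchical limit and mixing matrix}
We return to Eq.~(\ref{m}) with $N=3$ and put $A_{ij}=u_i^\dagger u_j$. Assume $X_2,X_3>0$ and $|A_{23}|<1$. The leading order masses of \cite{Morozumi} are
\begin{equation}
\hat n_3=X_3,\qquad \hat n_2=X_2(1-|A_{23}|^2),\qquad
\hat n_1=\frac{X_1\det A}{1-|A_{23}|^2}.
\end{equation}
The leading order mixing matrix $V_0$ has third column $u_3$ and first column $v_1\propto u_2^*\times u_3^*$. With $X_{ij}=X_iX_j(1-|A_{ij}|^2)$, define
\begin{equation}
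\epsilon=\frac{X_1+X_2}{X_3},\qquad \epsilon'=\frac{X_{12}+X_{13}}{X_{23}} .
\end{equation}
In place of any ordering or hierarchy of the $X_i$, we assume only $\epsilon,\epsilon'<1$.

The columns of the cofactor matrix of $B$ are the cross products of the columns of $B$. Hence
\begin{equation}
({\rm cof}\,m)^*=\sum_{i<j}X_{ij}\,w_{ij}w_{ij}^T
=(\det V^*)^2\,V\,{\rm diag}(n_2n_3,\,n_1n_3,\,n_1n_2)\,V^T,
\label{cof}
\end{equation}
where $w_{ij}$ is the unit vector along $u_i^*\times u_j^*$, and $w_{23}=v_1$. This again has the form of Eq.~(\ref{m}). Applying Eq.~(\ref{X2}) to both matrices gives $|n_3-X_3|\le\epsilon X_3$ and $|n_2n_3-X_{23}|\le\epsilon'X_{23}$. The determinant gives $n_1n_2n_3=\hat n_1\hat n_2\hat n_3$. Therefore
\begin{equation}
n_3=\hat n_3(1+x),\qquad n_2=\hat n_2\,\frac{1+x'}{1+x},\qquad
n_1=\frac{\hat n_1}{1+x'},\qquad |x|\le\epsilon,\quad|x'|\le\epsilon' .
\label{masses}
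\end{equation}

Next let $V_k$ be the columns of $V$, and define angles in $[0,\pi/2]$ by $\cos\theta=|V_3^\dagger u_3|$ and $\cos\theta'=|V_1^\dagger v_1|$. Choose a unit vector $w$ orthogonal to $V_3$ such that $u_3$ lies in the span of $V_3$ and $w$. Then
\begin{equation}
0=w^\dagger mV_3^*=\sum_iX_i\,(w^\dagger u_i)(V_3^\dagger u_i).
\end{equation}
The term $i=3$ has modulus $\frac12X_3\sin2\theta$, and each other term has modulus at most $\frac12X_i$. Thus $\sin2\theta\le\epsilon$.

To fix the branch, multiply $X_1$ and $X_2$ by a factor running from $0$ to $1$. Along this path Eq.~(\ref{X2}) gives $n_3-n_2\ge X_3(1-\epsilon)>0$, so $\theta$ is continuous. It starts at $0$ and cannot reach $\pi/4$. The same argument applies to Eq.~(\ref{cof}), and we obtain bounds of the Davis--Kahan type \cite{DK},
\begin{equation}
\theta\le\tfrac12\arcsin\epsilon,\qquad \theta'\le\tfrac12\arcsin\epsilon' .
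\label{angles}
\end{equation}

The bounds on $x$ and $\theta$ are the best possible in terms of $\epsilon$. Take $X_1=0$. Then $x\to\epsilon$ as $u_2\to u_3$, and $x\to-\epsilon$ as $u_2\to iu_3$. The choice
\begin{equation}
u_3=(0,\sin\theta,\cos\theta)^T,\qquad u_2=(0,-1,1)^T/\sqrt2,\qquad \theta=\tfrac12\arcsin\epsilon
\label{ex}
\end{equation}
makes $m$ diagonal and attains the first bound in Eq.~(\ref{angles}). The primed bounds are optimal too. To see this, perturb these examples so that $B$ is invertible, and replace $B$ by $({\rm cof}\,B)^*$ with its columns in reverse order. This exchanges primed and unprimed quantities.

\section{CP violation in neutrino oscillations}
Oscillation asymmetries are proportional to the Jarlskog invariant $J$ of $V$ \cite{Jarlskog}. Reference \cite{Morozumi} approximates it by the invariant $J_0$ of $V_0$. To compare the two, let $a,b$ be unit vectors and define
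\begin{equation}
j(a,b)=\tfrac13\,{\rm Im}\,(\zeta_e\zeta_\mu^*+\zeta_\mu\zeta_\tau^*+\zeta_\tau\zeta_e^*),
\qquad \zeta_\alpha=a_\alpha b_\alpha^* .
\end{equation}
The three imaginary parts are equal when $a$ and $b$ are orthogonal. So $J=j(V_3,V_1)$ and $J_0=j(u_3,v_1)$.

For fixed $b$ we have $j(a,b)=a^\dagger Q_b\,a$. Up to a rephasing, $Q_b$ is $i/6$ times a real antisymmetric matrix with off-diagonal entries $\pm|b_\alpha b_\beta|$. Its eigenvalues are $0$ and $\pm q$, with
\begin{equation}
q=\frac16\Big(\sum_{\alpha<\beta}|b_\alpha b_\beta|^2\Big)^{1/2}\le\frac1{6\sqrt3}.
\end{equation}
The matrix $V_3V_3^\dagger-u_3u_3^\dagger$ has eigenvalues $0$ and $\pm\sin\theta$. Hence $|j(V_3,V_1)-j(u_3,V_1)|\le2q\sin\theta$. Since $j(b,a)=-j(a,b)$, the second argument can be changed in the same way, and
\begin{equation}
|J-J_0|\le\frac{\sin\theta+\sin\theta'}{3\sqrt3}
\le\frac{\sin(\frac12\arcsin\epsilon)+\sin(\frac12\arcsin\epsilon')}{3\sqrt3}.
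\label{J}
\end{equation}
Together with Eq.~(\ref{masses}), this bounds every factor of the invariant $\Delta=J(n_1^2-n_2^2)(n_2^2-n_3^2)(n_3^2-n_1^2)$, whose leading term was computed in \cite{Morozumi}.

The constant in Eq.~(\ref{J}) is optimal. In the example (\ref{ex}) one has $\epsilon'=0$. Apply a common unitary rotation to the $u_i$ which sends $V_1$ to $b=(1,1,1)^T/\sqrt3$, and sends the other two eigenvectors of $V_3V_3^\dagger-u_3u_3^\dagger$ to $(1,\omega^{\pm1},\omega^{\mp1})^T/\sqrt3$, where $\omega=e^{2\pi i/3}$. These are the eigenvectors of $Q_b$ with eigenvalues $\mp1/(6\sqrt3)$. Both inequalities in Eq.~(\ref{J}) then become equalities.

\section{Summary}
We have determined the full range of the light neutrino spectrum in the tree-level seesaw. For fixed $X_i$ and any number of right-handed neutrinos, it is given by the two inequalities (\ref{X1}) and (\ref{X2}). For fixed Dirac and Majorana masses it is given by Eq.~(\ref{main}) for three right-handed neutrinos and by Eq.~(\ref{anyN}) for more. The latter results rest on Theorem 2, which shows that the symmetry of a Majorana matrix imposes no condition beyond those for a general product. Equation (\ref{exact}) is the corresponding statement to all orders in $m_D/M$.

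Equations (\ref{masses}), (\ref{angles}) and (\ref{J}) turn the leading order formulae of \cite{Morozumi} into bounds valid whenever $\epsilon,\epsilon'<1$. We have not treated the problem in which the $X_i$, the $d_k$ and the $M_i$ are all prescribed at once.

\begin{thebibliography}{99}
\bibitem{Morozumi} T. Morozumi, {\it Mass eigenstates and mass eigenvalues of seesaw}, contribution to the Symposium in Honour of G. C. Branco, arXiv preprint (December 2005).
\bibitem{King} S. F. King, Nucl. Phys. B {\bf 576}, 85 (2000); JHEP {\bf 09}, 011 (2002).
\bibitem{ABK} S. Antusch, S. Boudjemaa and S. F. King, arXiv:1003.5498.
\bibitem{ACG} B. Adhikary, M. Chakraborty and A. Ghosal, JHEP {\bf 10}, 043 (2013).
\bibitem{FHY} M. Fujii, K. Hamaguchi and T. Yanagida, Phys. Rev. D {\bf 65}, 115012 (2002).
\bibitem{EGN} G. Engelhard, Y. Grossman and Y. Nir, arXiv:hep-ph/0702151.
\bibitem{CIJ} J. A. Casas, A. Ibarra and F. Jim\'enez-Alburquerque, arXiv:hep-ph/0612289.
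\bibitem{bounds} F. Besnard, arXiv:1611.08591; W. Flieger and J. Gluza, arXiv:2004.00354.
\bibitem{Fujihara} T. Fujihara, S. Kaneko, S. Kang, D. Kimura, T. Morozumi and M. Tanimoto, Phys. Rev. D {\bf 72}, 016006 (2005).
\bibitem{Mirsky} L. Mirsky, Quart. J. Math. {\bf 11}, 50 (1960). Inequalities of the same shape as Eqs.~(\ref{X1}) and (\ref{X2}) solve the Gaussian quantum marginal problem: J. Eisert, T. Tyc, T. Rudolph and B. C. Sanders, Commun. Math. Phys. {\bf 280}, 263 (2008).
\bibitem{Horn} A. Horn, Amer. J. Math. {\bf 76}, 620 (1954).
\bibitem{CI} J. A. Casas and A. Ibarra, Nucl. Phys. B {\bf 618}, 171 (2001).
\bibitem{Kly2} A. A. Klyachko, Linear Algebra Appl. {\bf 319}, 37 (2000).
\bibitem{OS} L. O'Shea and R. Sjamaar, Math. Ann. {\bf 317}, 415 (2000).
\bibitem{Paradan} P.-E. Paradan, arXiv:2303.11653.
\bibitem{AMW} A. Alekseev, E. Meinrenken and C. Woodward, arXiv:math/0012112.
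\bibitem{EL} J.-H. Lu and S. Evens, arXiv:math/0310098.
\bibitem{Kly1} A. A. Klyachko, Selecta Math. {\bf 4}, 419 (1998). For any number of summands see the review by W. Fulton, Bull. Amer. Math. Soc. {\bf 37}, 209 (2000).
\bibitem{Thompson} R. C. Thompson, Linear Algebra Appl. {\bf 5}, 1 (1972).
\bibitem{KS} J. Kersten and A. Yu. Smirnov, Phys. Rev. D {\bf 76}, 073005 (2007).
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{Jarlskog} C. Jarlskog, Phys. Rev. Lett. {\bf 55}, 1039 (1985).
\end{thebibliography}
\end{document}
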